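\documentclass[12pt]{amsart}

\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pisot stretch factors in the least possible genus]{Pisot units
  as pseudo-Anosov stretch factors in the least possible genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every Pisot unit of degree $g \ge 3$ has a power that
  is the stretch factor of a pseudo-Anosov map with vanishing SAF
  invariant in genus exactly $g$. We also determine all stretch
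  factors of pseudo-Anosov maps with an orientable foliation on the
  nonorientable surface of genus four: they are the cubic Pisot units
  whose minimal polynomial is reciprocal mod 2.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudo-Anosov} homeomorphism of a closed surface preserves two
transverse singular measured foliations, multiplying one measure by a
number $\lambda>1$ and the other by $1/\lambda$ \cite{FLP}. This
number is its \emph{stretch factor}. Write $S_g$ and $N_g$ for the
closed orientable and nonorientable surfaces of genus $g$, so that
$S_g$ is the oriented double cover of $N_{g+1}$. We say that
\begin{itemize}
\item $\lambda$ \emph{occurs on $S_g$} if it is the stretch factor of
  an orientation-preserving pseudo-Anosov map of $S_g$ with
  transversely orientable foliations;
\item $\lambda$ \emph{occurs on $N_{g+1}$} if it is the stretch factor
  of a pseudo-Anosov map of $N_{g+1}$ with one transversely orientable
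  foliation.
\end{itemize}
The orientation-preserving lift of a map of the second kind is a map
of the first kind, called a \emph{nonorientable lift}.

A map of the first kind has vanishing Sah--Arnoux--Fathi (SAF)
invariant exactly when $\lambda$ is not a Galois conjugate of
$1/\lambda$ \cite{CaltaSchmidt, DoSchmidt}. Strenner \cite{Strenner}
proved that this is the case for all nonorientable lifts. He also
found an obstruction to being one: a number that occurs on $N_{g+1}$
is a root of a monic integer polynomial of degree $g$ that has
constant term $\pm1$ and is reciprocal mod 2.

These are necessary conditions. In this paper we address the converse
problem, which goes back to Thurston \cite{Thurston}: which numbers
actually occur on a given surface? We solve it completely for $N_4$,
the simplest closed nonorientable surface with pseudo-Anosov maps.
Recall that a \emph{Pisot unit} is a real algebraic unit $\lambda>1$
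whose other conjugates lie in the open unit disk.

\begin{theorem}\label{theorem:N4}
  A number occurs on $N_4$ if and only if it is a cubic Pisot unit
  whose minimal polynomial is reciprocal mod 2. Equivalently, it is
  the largest real root of an integer polynomial
  \begin{displaymath}
    x^3-ax^2-bx-c, \qquad c=\pm1, \quad |b-1|<a+c, \quad
    a \equiv b \pmod 2.
  \end{displaymath}
\end{theorem}

We know of no other closed surface of negative Euler characteristic
that carries pseudo-Anosov maps and for which such a list is
available. The smallest number on the list is the Arnoux--Yoccoz
stretch factor \cite{ArnouxYoccoz}, whose minimality on $N_4$ is due
to Liechti and Strenner \cite{LiechtiStrenner}.

On the orientable surface the parity condition disappears.

\begin{theorem}\label{theorem:S3}
  Every number that occurs on $S_3$ with vanishing SAF invariant is a
  cubic Pisot unit. Conversely, every cubic Pisot unit occurs in this
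  way, except possibly for roots of
  \begin{equation}\label{eq:exceptions}
    \begin{gathered}
      x^3-ax^2-(a+1)x-1, \qquad x^3-ax^2+(a-1)x-1,\\
      x^3-ax^2-(a-1)x+1.
    \end{gathered}
  \end{equation}
\end{theorem}

Strenner asked whether some symmetry is always responsible when the
SAF invariant vanishes. In genus 3 we can now measure how many stretch
factors his orientation-reversing symmetry accounts for.

\begin{corollary}\label{cor:half}
  There are $2T^2+O(T)$ numbers $\lambda \le T$ that occur on $S_3$
  with vanishing SAF invariant, and $T^2+O(T)$ of them occur on $N_4$.
  For each of the others, $\lambda^7$ occurs on $N_4$.
\end{corollary}

In higher degree, the guiding question is that of Fried \cite{Fried}:
if all conjugates of a real unit $\lambda>1$ lie in the annulus
$1/\lambda \le |z| \le \lambda$, is some power of $\lambda$ a stretch
factor? For Pisot units we answer it with the best possible genus. A
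Pisot unit of degree $g \ge 3$ and its inverse have $2g$ distinct
conjugates between them, and so do their powers. Hence no power occurs
on an orientable surface of genus less than $g$.

\begin{theorem}\label{theorem:Pisot}
  Let $g \ge 3$.
  \begin{enumerate}
  \item Every Pisot unit of degree $g$ has a power that occurs on
    $S_g$, with vanishing SAF invariant. If $g$ or $g+1$ is a power
    of $2$, then some power occurs on $N_{g+1}$.
  \item Order the Pisot units of degree $g$ by size. A positive
    proportion of them occur on $N_{g+1}$, and a positive proportion
    occur on $S_g$ but not on $N_{g+1}$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{theorem:Pisot} follows from an explicit condition on the
coefficients.

\begin{theorem}\label{theorem:coefficients}
  Let $g \ge 3$ and $\eta = \pm1$. Let $\lambda$ be a Pisot unit with
  minimal polynomial
  \begin{displaymath}
    P(x) = x^g - \sum_{k=1}^{g} \eta^{k-1} e_k x^{g-k},
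  \end{displaymath}
  where $e_g=1$, $e_{g-1} \ge 1$ and $e_k \ge e_{k+1}+5$ for
  $1 \le k \le g-2$. Then $\lambda$ occurs on $S_g$. If
  $e_1,\ldots,e_{g-1}$ have the same parity, then $\lambda$ occurs on
  $N_{g+1}$.
\end{theorem}

Our method leaves the following open.

\begin{question}
  Which roots of the polynomials \eqref{eq:exceptions} occur on $S_3$?
  Does the last statement of Theorem~\ref{theorem:Pisot}(1) hold for
  all $g \ge 3$?
\end{question}

At least one exception in Theorem~\ref{theorem:S3} is genuine. The
root $1.324\ldots$ of $x^3-x-1$ is smaller than the least number
$1.401\ldots$ that occurs on $S_3$ \cite{LanneauThiffeault}.

\subsection{Some remarks}

The closest earlier work is by Kenyon \cite{Kenyon}. He showed that
every cubic Pisot number of norm 1 is a stretch factor. His preprint
also treats large powers of hyperbolic toral automorphisms in higher
dimension, and so powers of Pisot units. Those results do not
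prescribe the genus, which is the point here. Pankau \cite{Pankau}
answered Fried's question for Salem numbers. In genus 3, infinite
families with vanishing SAF invariant appear in
\cite{ArnouxRauzy, DoSchmidt}.

Our surfaces are made of two mirror image tori glued along $g-1$
slits. Gluing tori along slits is classical. The model for our
self-similarity is the interval exchange of Arnoux and Yoccoz
\cite{ArnouxYoccoz}, in the nonorientable form described in
\cite[Section 5]{Strenner}. When the slits sit at the same places on
the two tori, we obtain a nonorientable lift. Moving them
independently removes the parity constraint.

\section{Recognizing pseudo-Anosov maps}

We will only construct one of the two invariant foliations, and the
next lemma shows that this is enough. Its proof is the homological
argument of Casson and Bleiler \cite{CassonBleiler}, which Hooper and
Weiss \cite{HooperWeiss} apply in the same way to the Arnoux--Yoccoz
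maps. Two measured foliations are \emph{equivalent} if they differ by
isotopy and Whitehead moves.

\begin{lemma}\label{lemma:recognition}
  Let $\lambda$ be a Pisot unit of degree $g\ge3$, and let $f$ be an
  orientation-preserving homeomorphism of $S_g$. Suppose that
  $1/\lambda$ is an eigenvalue of $f^*$ on $H^1(S_g,\RR)$, and that
  $f(\calF)$ is equivalent to $\lambda\calF$ for some measured
  foliation $\calF$. Then $\lambda$ occurs on $S_g$, with vanishing
  SAF invariant.

  If $f$ also commutes with a fixed point free orientation-reversing
  involution, then $\lambda$ occurs on $N_{g+1}$.
\end{lemma}
\begin{proof}
  For $n \ge 1$, the number $\lambda^n$ is again a Pisot unit of
  degree $g$. It has one conjugate outside the unit circle, whereas
  $\lambda^{-n}$ has $g-1\ge2$. So these two numbers are not
  conjugate.

  Suppose that a power $f^n$ fixes the isotopy class of an oriented
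  essential simple closed curve. Since $(f^n)^*$ is integral and
  symplectic, its eigenvalues are the $2g$ conjugates of
  $\lambda^{\pm n}$. None of them is 1, so the curve separates. Then
  $H^1(S_g,\QQ)$ is a sum of two proper invariant symplectic
  subspaces. One of them has the eigenvalue $\lambda^n$, hence all
  $2g$ eigenvalues, which is absurd.

  Thus $f$ is isotopic to a pseudo-Anosov map. Such a map fixes only
  two projective classes of measured foliations, the stable and the
  unstable one \cite[Expos\'e 12]{FLP}, so its stretch factor is
  $\lambda$. When the stretch factor is an eigenvalue on cohomology,
  the foliations are transversely orientable \cite{BandBoyland}. The
  SAF invariant vanishes because $\lambda$ and $1/\lambda$ are not
  conjugate.

  In the presence of the involution, $f$ descends to $N_{g+1}$. The
  quotient map is neither periodic nor reducible, because $f$ is not.
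  By the Nielsen--Thurston classification for nonorientable surfaces
  \cite{Thurston, Wu}, it is isotopic to a pseudo-Anosov map. The
  orientation-preserving lift of this map is pseudo-Anosov and
  isotopic to $f$, so it has stretch factor $\lambda$ and transversely
  orientable foliations. The deck transformation reverses orientation,
  so it preserves exactly one of the two transverse orientations.
\end{proof}

\section{The construction}

Fix a Pisot unit $\lambda$ of degree $g\ge3$, and put
$\alpha = 1/\lambda$ and $r=g-1$. The input of the construction
consists of
\begin{itemize}
\item an integer $d$ and signs $\eps_j = \pm1$,
\item \emph{widths} $h_j \in (0,\alpha)$,
\item \emph{offsets} $p_j^\sigma \in \RR$,
\end{itemize}
where $j \in \ZZ/r\ZZ$ and $\sigma=\pm$. Let $\phi_j=0$ if
$\eps_j=\eps_{j-1}$, and $\phi_j=1$ otherwise. We call the data
\emph{admissible} if the following hold for all $j$ and $\sigma$.
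\begin{enumerate}
\item[(A1)] $p_0^\sigma+\cdots+p_{r-1}^\sigma = 1-\alpha$.
\item[(A2)] $\lambda h_{j+d}$ equals $h_j$ if $\phi_j=0$, and $1-h_j$
  if $\phi_j=1$.
\item[(A3)] $\lambda p_{j+d}^\sigma - \eps_j p_j^{\eps_j\sigma}
  \in \ZZ + (\phi_j+\phi_{j+1})/2$.
\item[(A4)] Either all offsets are positive, or $r=2$, $h_0=h_1=h$,
  $p_0^\pm > h-\alpha$ and $p_1^\pm \ge h-\alpha$.
\end{enumerate}
The data are \emph{symmetric} if $p_j^+=p_j^-$ for all $j$.

\begin{proposition}\label{prop:construction}
  If admissible data exist, then $\lambda$ occurs on $S_g$, with
  vanishing SAF invariant. If they are symmetric, then $\lambda$
  occurs on $N_{g+1}$.
\end{proposition}

We first use (A1) and (A4) to build a foliated surface from slits that
can be turned from horizontal to vertical. Then we use (A2) and (A3)
to show that the vertical picture is a rescaled copy of the horizontal
one.

Let $z(x,y)=x-\alpha y$. Take two copies $T^+$, $T^-$ of
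$\RR^2/\ZZ^2$, and equip $T^\sigma$ with the closed 1-form
$\omega = \sigma\,dz$. Direct the leaves of $\omega$ on both tori by
the vector $(1,\lambda)$, and orient both tori by $\omega \wedge dy$.

Choose points $Q_j^\sigma \in \RR^2$, for $j \in \ZZ$, such that
\begin{displaymath}
  Q_{j+r}^\sigma = Q_j^\sigma+(1,1), \qquad
  Q_{j+1}^\sigma-Q_j^\sigma \in (0,1)^2, \qquad
  z(Q_{j+1}^\sigma-Q_j^\sigma)=p_j^\sigma.
\end{displaymath}
If all offsets are positive, (A1) allows us to take them on the
diagonal. In the second case of (A4), we have
$-\alpha<p_0^\sigma \le 1-h<1$. So we can take $Q_0^\sigma=0$ and let
$Q_1^\sigma$ be a point of $(0,1)^2$ where $z=p_0^\sigma$. For
symmetric data we choose $Q_j^+=Q_j^-$.

For $0 \le t \le 1$, let $v_t=(1-t,-\lambda t)$, so that $z(v_t)=1$.
The \emph{slit} $I_j^\sigma(t) \subset T^\sigma$ is the image of the
segment
\begin{displaymath}
  \{ Q_j^\sigma + w v_t : |w| \le h_j/2 \}.
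\end{displaymath}
It is horizontal for $t=0$ and vertical for $t=1$. As $t$ varies, each
of its points moves along a leaf.

\begin{lemma}\label{lemma:disjoint}
  For all $t$, the $r$ slits in $T^\sigma$ are embedded and pairwise
  disjoint, with one exception. In the second case of (A4), if
  $p_1^\sigma=h-\alpha$, then for a single $t\in(0,1)$ the endpoint
  $w=h/2$ of $I_1^\sigma(t)$ coincides with the endpoint $w=-h/2$ of
  $I_0^\sigma(t)$.
\end{lemma}
\begin{proof}
  We omit $\sigma$. Suppose that two lifts of slits to $\RR^2$ meet,
  with centers $Q \ne Q'$. After exchanging them if necessary,
  \begin{displaymath}
    Q'-Q = Q_k-Q_l+(m,-n) = wv_t, \qquad 0<w\le (h_k+h_l)/2<\alpha,
  \end{displaymath}
  for some integers $m,n$ and $0 \le k-l<r$. The first coordinate of
  this vector is nonnegative and the second is nonpositive. Applying
  $z$ gives
  \begin{displaymath}
    w = p_l+\cdots+p_{k-1}+m+n\alpha.
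  \end{displaymath}
  If $k=l$, then $m,n\ge0$ are not both zero, so $w \ge \alpha$, a
  contradiction. If $k>l$, then $Q_k-Q_l \in (0,1)^2$, which forces
  $m\ge0$ and $n\ge1$. When the offsets are positive, we again get
  $w\ge\alpha$. In the second case of (A4) we get $w \ge h$, so
  equality holds. This means that $l$ is odd, $p_1=h-\alpha$ and
  $(m,n)=(0,1)$. The vector $Q'-Q$ then determines $t$, and $0<t<1$
  because neither of its coordinates is zero.
\end{proof}

Cut both tori along the slits. Glue the side of $I_j^+(t)$ where the
leaves arrive to the side of $I_j^-(t)$ where they depart, and vice
versa, matching the parameter $w$ with $-w$. This respects $\omega$
and the direction of the leaves. The result $X_t$ is a closed
connected oriented surface of Euler characteristic $-2r$, hence of
genus $g$. The form $\omega$ defines a measured foliation $\calF_t$ on
it, and each pair of slits contributes two 4-pronged singularities.

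For symmetric data, the identity map between $T^+$ and $T^-$ induces
an orientation-reversing involution $\iota$ of $X_t$. It exchanges the
two seams, and also the two singularities, that come from each pair of
slits. So it has no fixed points.

\begin{lemma}\label{lemma:turning}
  There is an orientation-preserving homeomorphism $\Phi:X_1\to X_0$
  such that $\Phi^*[\omega]=[\omega]$ and $\Phi(\calF_1)$ is
  equivalent to $\calF_0$. For symmetric data, it can be chosen to
  commute with $\iota$.
\end{lemma}
\begin{proof}
  On a closed interval of times where the slits are disjoint, their
  motion extends to an isotopy of the tori that moves points along
  leaves. This isotopy preserves $\omega$ and the gluings, so it
  identifies the foliated surfaces $X_t$ for these times.

  Near an exceptional time $t_0$ of Lemma~\ref{lemma:disjoint}, the
  two endpoints are joined by a short leaf segment that shrinks to a
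  point at $t_0$. This segment is a saddle connection between distinct
  singularities. If the exception happens on both tori, then the data
  are symmetric by (A1), and the two connections are disjoint because
  the gluing matches $w$ with $-w$. Collapsing the connections just
  before or just after $t_0$ gives the same foliated surface, namely
  the one glued from the slits at time $t_0$. So passing $t_0$ changes
  the foliation by Whitehead moves, and these do not change the
  periods of $\omega$.

  For symmetric data, use the same isotopy on both tori and perform
  the Whitehead moves in the quotient by $\iota$.
\end{proof}

\begin{lemma}\label{lemma:rescaling}
  There is an orientation-preserving homeomorphism $\Psi:X_0\to X_1$
  such that $\Psi^*(\lambda\omega)=\omega$. For symmetric data, it
  commutes with $\iota$.
\end{lemma}
\begin{proof}
  The horizontal circles through the points $Q_j^\sigma$ cut
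  $T^\sigma$ into $r$ annuli $A_j^\sigma$. The vertical circles cut it
  into $r$ annuli $B_j^\sigma$. Parametrize them by
  $(u,s)\in(\RR/\ZZ)\times[0,1]$ as follows:
  \begin{align*}
    A_j^\sigma: &\quad Q_j^\sigma+s(Q_{j+1}^\sigma-Q_j^\sigma)+(\sigma u,0),
    & \omega &= du+\sigma p_j^\sigma\,ds,\\
    B_j^\sigma: &\quad Q_j^\sigma+s(Q_{j+1}^\sigma-Q_j^\sigma)-(0,\sigma u),
    & \lambda\omega &= du+\sigma\lambda p_j^\sigma\,ds.
  \end{align*}
  In both cases $s$ increases along the leaves. Write $\|u\|$ for the
  distance from $u$ to $\ZZ$. The surface $X_0$ is obtained by gluing
  $(u,1)\in A_{j-1}^\sigma$ to
  \begin{displaymath}
    (u,0)\in A_j^{-\sigma} \ \text{ if } \|u\|\le h_j/2, \qquad
    (u,0)\in A_j^{\sigma} \ \text{ if } \|u\|\ge h_j/2.
  \end{displaymath}
  The surface $X_1$ is obtained from the $B_j^\sigma$ by the same
  rule, with $\lambda h_j$ in place of $h_j$.

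  Put $\tau=\eps_j\sigma$ and
  $c_j^\sigma=\sigma p_j^\sigma-\tau\lambda p_{j+d}^\tau$, and define
  \begin{displaymath}
    \Psi: A_j^\sigma \to B_{j+d}^{\tau}, \qquad
    \Psi(u,s) = (u+\phi_j/2+c_j^\sigma s,\ s).
  \end{displaymath}
  These maps preserve orientation, pull $\lambda\omega$ back to
  $\omega$, and match the two collections of annuli bijectively. Since
  $c_j^\sigma=-\tau(\lambda p_{j+d}^\tau-\eps_jp_j^{\eps_j\tau})$,
  condition (A3) gives
  $c_j^\sigma \equiv (\phi_j+\phi_{j+1})/2 \pmod 1$. Hence $\Psi$
  adds $\phi_j/2$ to $u$ both on the circles $s=1$ of $A_{j-1}^\pm$
  and on the circles $s=0$ of $A_j^\pm$.

  It remains to check the gluings along these circles. Suppose that
  $\phi_j=0$. Then two glued points lie on different tori if and only
  if their images do. As $u$ is unchanged and $\lambda h_{j+d}=h_j$,
  the gluing rules agree.

  Suppose that $\phi_j=1$. Then the images of two glued points lie on
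  different tori if and only if the points lie on the same torus. This
  is the case $\|u\|\ge h_j/2$, which is equivalent to
  \begin{displaymath}
    \|u+1/2\| \le (1-h_j)/2 = \lambda h_{j+d}/2.
  \end{displaymath}
  So the rules agree again, and $\Psi$ is a homeomorphism.

  For symmetric data, $\iota$ changes the signs of $\sigma$ and $u$,
  and $c_j^{-\sigma}=-c_j^\sigma$. Since
  $\phi_j/2\equiv-\phi_j/2 \pmod 1$, the map $\Psi$ commutes with
  $\iota$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
  Let $f=\Phi\circ\Psi$. Then $f(\calF_0)$ is equivalent to
  $\lambda\calF_0$, and $f^*[\omega]=\alpha[\omega]$. The class
  $[\omega]$ is nonzero, since its period on the core of $A_0^+$ is 1.
  Now apply Lemma~\ref{lemma:recognition}.
\end{proof}

\section{Proof of the realization}

\begin{proof}[Proof of Theorem~\ref{theorem:coefficients}]
  We produce admissible data. Let $d=1$, $\eps_0=-\eta$ and
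  $\eps_1=\cdots=\eps_{r-1}=\eta$. Then $\phi_0=\phi_1=1$, and the
  other $\phi_j$ are zero.

  \emph{The widths.} Condition (A2) says that $(h_j)$ is a fixed point
  of a contraction of $[0,\alpha]^r$, so it has a unique solution
  there. We have $h_1=\alpha(1-h_0)>0$. Going around the cycle shows
  that all $h_j$ are positive, and then (A2) shows that all are less
  than $\alpha$.

  \emph{The offsets.} Put $b_1=e_1-1$, $b_r=e_r+\eta$, and $b_k=e_k$
  for $1<k<r$. Define
  \begin{displaymath}
    n_0=\frac{b_1+b_r}{2}, \qquad
    n_{r-k}=\frac{b_k-b_{k+1}}{2} \quad (1\le k\le r-1).
  \end{displaymath}
  These numbers lie in $\frac12\ZZ$ and are at least $3/2$. They
  satisfy
  \begin{equation}\label{eq:partial-sums}
    \sum_{i=0}^{r-k} n_i-\sum_{i=r-k+1}^{r-1} n_i=b_k
    \qquad (1\le k\le r).
  \end{equation}

  Let $J$ be the set of indices with
  $n_j\notin\ZZ+(\phi_j+\phi_{j+1})/2$. It has even size, because
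  $\sum n_j=e_1-1$ and $\sum(\phi_j+\phi_{j+1})/2=2$ are integers. Set
  $n_j^\sigma=n_j+\sigma/2$ on one half of $J$,
  $n_j^\sigma=n_j-\sigma/2$ on the other half, and $n_j^\sigma=n_j$
  outside $J$. Then
  \begin{displaymath}
    n_j^\sigma\in\ZZ+(\phi_j+\phi_{j+1})/2, \qquad
    n_j^\sigma\ge1, \qquad \sum_j n_j^\sigma=e_1-1.
  \end{displaymath}
  Since $\lambda>1$, the linear system
  \begin{equation}\label{eq:offsets}
    \lambda p_{j+1}^\sigma=\eps_jp_j^{\eps_j\sigma}+n_j^\sigma
  \end{equation}
  has a unique solution, which we take as the offsets. Thus (A3)
  holds.

  \emph{Condition (A4).} We have $0<e_k\le e_1-5$ for $k\ge2$. At
  $x=e_1-1$ this gives
  \begin{displaymath}
    \frac{P(x)}{x^{g-1}}\le-1+\frac{e_1-5}{x-1}<0,
  \end{displaymath}
  so $\lambda>e_1-1$. Let $M=\max|p_j^\sigma|$. As
  $n_j^\sigma\le e_1-2$, equation \eqref{eq:offsets} yields
  $\lambda M\le M+e_1-2$, so $M<1$. Using \eqref{eq:offsets} again, we
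  get $\lambda p_{j+1}^\sigma\ge1-M>0$.

  \emph{Condition (A1).} The differences $q_j=p_j^+-p_j^-$ satisfy
  $\lambda q_{j+1}=q_j+n_j^+-n_j^-$. Summing over $j$ gives
  $\sum q_j=0$. So it suffices to add up the averages
  $p_j=(p_j^++p_j^-)/2$. They satisfy
  $\lambda p_{j+1}=\eps_jp_j+n_j$, and iterating this relation gives
  \begin{displaymath}
    \sum_j p_j=\sum_{k\ge1}\alpha^k\sum_{i=0}^{r-1}
    n_i\,\eps_{i+1}\cdots\eps_{i+k-1}.
  \end{displaymath}
  For $k\le r$, the product contains the factor $\eps_r=-\eta$ exactly
  when $i>r-k$. So the inner sum is $\eta^{k-1}b_k$, by
  \eqref{eq:partial-sums}. Increasing $k$ by $r$ multiplies it by
  $-\eta^r$. Using $P(\lambda)=0$, we obtain
  \begin{align*}
    (1+\eta^r\alpha^r)\sum_jp_j
    &=\sum_{k=1}^r\eta^{k-1}e_k\alpha^k-\alpha+\eta^r\alpha^r\\
    &=1-\eta^r\alpha^{r+1}-\alpha+\eta^r\alpha^r
     =(1+\eta^r\alpha^r)(1-\alpha).
  \end{align*}

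  The data are therefore admissible. Finally, suppose that
  $e_1,\ldots,e_r$ have the same parity. If $r\ge3$, then both $n_j$
  and $(\phi_j+\phi_{j+1})/2$ fail to be integers exactly for $j=1$
  and $j=r-1$. If $r=2$, they are all integers. So $J$ is empty and
  the data are symmetric. Proposition~\ref{prop:construction} finishes
  the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Pisot}]
  (1) Let $\lambda=\mu_1,\mu_2,\ldots,\mu_g$ be the conjugates of a
  Pisot unit, in order of nonincreasing modulus. The numbers
  $M_k=|\mu_1\cdots\mu_k|$ satisfy $M_1>M_2>\cdots>M_g=1$. By
  recurrence in a compact torus, there is a sequence of multiples $n$
  of $2|\mathrm{GL}_g(\ZZ/2\ZZ)|$, tending to infinity, along which
  $(\mu_i/|\mu_i|)^n\to1$ for all $i$.

  Let $e_k$ be the $k$th elementary symmetric function of
  $\mu_1^n,\ldots,\mu_g^n$. The minimal polynomial of $\lambda^n$ is
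  $x^g-\sum(-1)^{k-1}e_kx^{g-k}$, and $e_g=1$ because $n$ is even. The
  arguments of all terms of $e_k$ tend to zero, so for large $n$ in
  the sequence
  \begin{displaymath}
    M_k^n/2\le e_k\le2^gM_k^n.
  \end{displaymath}
  Hence Theorem~\ref{theorem:coefficients} eventually applies to
  $\lambda^n$, with $\eta=-1$.

  The $n$th power of the companion matrix of $\lambda$ is the identity
  mod 2, so $e_k\equiv\binom gk \pmod 2$. For $0<k<g$, these binomial
  coefficients are all even if $g$ is a power of 2, and all odd if
  $g+1$ is. In these cases $\lambda^n$ occurs on $N_{g+1}$.

  (2) The minimal polynomial of a Pisot unit $\lambda\le T$ of degree
  $g$ has constant term $\pm1$ and coefficients of size $O(T)$. So
  there are $O(T^{g-1})$ such units.

  By a theorem of Brauer \cite{Brauer}, an integer polynomial
  $x^g-\sum e_kx^{g-k}$ with $e_1\ge\cdots\ge e_g\ge1$ is the minimal
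  polynomial of a Pisot number. This number is less than $e_1+1$. For
  large $T$ and any prescribed parities of $e_1,\ldots,e_{g-1}$, at
  least a constant times $T^{g-1}$ such polynomials satisfy
  $e_1\le T-1$ and the conditions of
  Theorem~\ref{theorem:coefficients}. Their Pisot roots all occur on
  $S_g$. If the parities agree, they occur on $N_{g+1}$. If
  $e_1\not\equiv e_{g-1} \pmod 2$, the minimal polynomial is not
  reciprocal mod 2, and Strenner's obstruction shows that they do not.
\end{proof}

\section{The cubic case}

Throughout this section, $P(x)=x^3-ax^2-bx-c$ is an integer polynomial
with $c=\pm1$. It is reciprocal mod 2 if and only if
$a\equiv b\pmod2$. The next two lemmas are standard; compare
\cite[Section 3]{DoSchmidt}.

\begin{lemma}\label{lemma:cubic-Pisot}
  $P$ is the minimal polynomial of a Pisot unit if and only if
  $|b-1|<a+c$.
\end{lemma}
\begin{proof}
  The inequality says that $P(1)<0$ and $P(-1)<0$, which is clearly
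  necessary. If it holds, then $P$ has no rational root, and it has a
  root $\lambda>1$. The product of the other two roots has modulus
  less than 1. If they are not real, both lie in the open unit disk.
  If they are real, one lies in $(-1,1)$. So does the other, since
  $P(1)$ and $P(-1)$ have the same sign.
\end{proof}

\begin{lemma}\label{lemma:necessary}
  If $\lambda$ occurs on $S_3$ with vanishing SAF invariant, then it
  is a cubic Pisot unit.
\end{lemma}
\begin{proof}
  Up to a common sign, $\lambda$ and $1/\lambda$ are eigenvalues on
  $H^1(S_3,\ZZ)$, and all other eigenvalues have modulus strictly
  between them \cite[Theorem 5.3]{McMullen}. So $\lambda$ is a unit.
  As it is not conjugate to $1/\lambda$, its degree is at most 3, and
  its other conjugates have modulus greater than $1/\lambda$. The
  product of these moduli is $1/\lambda$. Therefore there are two of
  them, and both are less than 1.
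\end{proof}

\begin{proposition}\label{prop:cubic}
  Let $\lambda$ be a Pisot unit whose minimal polynomial $P$ is not
  listed in \eqref{eq:exceptions}. Then admissible data exist. They
  can be chosen symmetric if $a\equiv b\pmod2$.
\end{proposition}
\begin{proof}
  Let $\eps_0=1$, $\eps_1=-1$ and $h_0=h_1=h=1/(\lambda+1)$. Then
  $\phi_0=\phi_1=1$, and (A2) holds for any $d$. Condition (A3) asks
  that
  \begin{displaymath}
    \lambda p_{d}^\sigma-p_0^\sigma \qquad\text{and}\qquad
    \lambda p_{1+d}^\sigma+p_1^{-\sigma}
  \end{displaymath}
  be integers. Note also that $h-\alpha=-\alpha/(\lambda+1)<0$.

  Write $a-b=k^++k^-$ with integers $k^\pm$ that differ by at most 1.
  They are equal when $a\equiv b \pmod 2$, and the offsets below are
  then symmetric. By Lemma~\ref{lemma:cubic-Pisot} there are two
  cases.

  \emph{Case 1: $c=1$ and $2-a\le b\le a$.} Here
  $0\le k^\sigma\le a-1$. We have $\lambda>a-1$, because
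  $P(a-1)=-(a-1)(a-1+b)-1<0$. Take $d=1$ and
  \begin{displaymath}
    p_0^\sigma=\frac{\lambda-k^\sigma}{\lambda+1}, \qquad
    p_1^\sigma=\frac{k^\sigma-\alpha}{\lambda+1}.
  \end{displaymath}
  Their sum is $1-\alpha$. Also $p_0^\sigma>0$ and
  $p_1^\sigma\ge h-\alpha$, so (A1) and (A4) hold. From
  $\lambda^2-\alpha=a\lambda+b$ and $b+k^{-\sigma}=a-k^\sigma$ we get
  \begin{displaymath}
    \lambda p_1^\sigma-p_0^\sigma=k^\sigma-1, \qquad
    \lambda p_0^\sigma+p_1^{-\sigma}=a-k^\sigma,
  \end{displaymath}
  which is (A3).

  \emph{Case 2: $c=-1$ and $3-a\le b\le a-2$.} Here $a\ge3$ and
  $1\le k^\sigma\le a-1$. We have $\lambda>a-1\ge2$, because
  $P(a-1)=-(a-1)(a-1+b)+1<0$. Take $d=0$ and
  \begin{displaymath}
    p_0^\sigma=\frac{a-1-k^\sigma}{\lambda-1}, \qquad
    p_1^\sigma=\frac{\lambda k^\sigma-k^{-\sigma}}{\lambda^2-1}.
  \end{displaymath}
  These are nonnegative, so (A4) holds. Condition (A3) holds because
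  \begin{displaymath}
    \lambda p_0^\sigma-p_0^\sigma=a-1-k^\sigma, \qquad
    \lambda p_1^\sigma+p_1^{-\sigma}=k^\sigma.
  \end{displaymath}
  Finally, $\lambda^2+\alpha=a\lambda+b$ gives
  \begin{displaymath}
    p_0^\sigma+p_1^\sigma=\frac{(a-1)\lambda+b-1}{\lambda^2-1}
    =\frac{\lambda^2-\lambda-1+\alpha}{\lambda^2-1}=1-\alpha. \qedhere
  \end{displaymath}
\end{proof}

Theorem~\ref{theorem:S3} follows from Lemma~\ref{lemma:necessary} and
Propositions~\ref{prop:construction} and~\ref{prop:cubic}.

\begin{proof}[Proof of Theorem~\ref{theorem:N4}]
  Suppose that $\lambda$ occurs on $N_4$. By \cite{Strenner}, it
  occurs on $S_3$ with vanishing SAF invariant, and it is a root of a
  monic integer cubic that is reciprocal mod 2. By
  Lemma~\ref{lemma:necessary}, $\lambda$ is a Pisot unit and this
  cubic is its minimal polynomial.

  Conversely, none of the polynomials \eqref{eq:exceptions} is
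  reciprocal mod 2. So Proposition~\ref{prop:cubic} provides symmetric
  admissible data for every number in the statement, and
  Proposition~\ref{prop:construction} applies. The two descriptions in
  the theorem agree by Lemma~\ref{lemma:cubic-Pisot}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
  A cubic Pisot unit differs from its trace $a$ by less than 2. For
  each $a\ge2$, Lemma~\ref{lemma:cubic-Pisot} gives $4a-2$ such units.
  At most three of them are roots of \eqref{eq:exceptions}, and $2a-2$
  of them have $a\equiv b\pmod2$. Summing over $a$ gives the two
  counts.

  If $a\not\equiv b \pmod 2$, then $P$ is irreducible mod 2, so its
  companion matrix has order 7 mod 2. The minimal polynomial of
  $\lambda^7$ is then $(x+1)^3$ mod 2, and Theorem~\ref{theorem:N4}
  applies.
\end{proof}

\section{Three examples}

The genus 3 Arnoux--Yoccoz polynomial $x^3-x^2-x-1$ belongs to Case 1
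of Proposition~\ref{prop:cubic}, with $k^+=k^-=0$. The exception in
Lemma~\ref{lemma:disjoint} happens on both tori. Collapsing the two
saddle connections leaves two 6-pronged singularities, as in
\cite{ArnouxYoccoz}.

The polynomial $x^3-x^2-1$ belongs to the same case, with $k^+=1$ and
$k^-=0$. Its root $1.465\ldots$ occurs on $S_3$. The data are not
symmetric, and by Theorem~\ref{theorem:N4} no nonorientable lift in
genus 3 has this stretch factor.

For $x^4-13x^3-7x^2-x-1$, the proof of
Theorem~\ref{theorem:coefficients} gives
$(n_0,n_1,n_2)=(7,5/2,5/2)$. The widths are approximately
$(0.0051,\,0.0736,\,0.0685)$, and the offsets on both tori are
approximately $(0.2013,\,0.5027,\,0.2220)$. The resulting map descends
to $N_5$, with stretch factor $13.523\ldots$.

\end{document}
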